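\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}
\usepackage[linesnumbered,vlined,ruled,algo2e]{algorithm2e}
\SetArgSty{textrm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{example}{Example}
\newdefinition{defn}{Definition}
\newproof{proof}{Proof}

\newcommand{\rev}[1]{#1^{\mathrm{R}}}
\newcommand{\pair}[1]{\langle #1 \rangle}
\newcommand{\Oh}{\mathrm{O}}
\newcommand{\Link}{\mathit{Link}}
\newcommand{\Rad}{\mathit{Rad}}
\newcommand{\Top}{\mathrm{top}(Q)}
\newcommand{\Reduce}{\mathsf{Reduce}}
\newcommand{\FindLink}{\mathsf{FindLink}}

\begin{document}

\begin{frontmatter}
\title{A Simple Linear-Time Online Algorithm for \\ Recovering the Shortest Path from a Walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how to recover the smallest edge-labeled path from the $n$ labels read along an end-to-end walk on it.
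Narisada, Hendrian, Yoshinaka and Shinohara showed that this can be done online in $\Oh(n)$ time, by a recursive algorithm with a long correctness proof.
We give a short proof of their theorem, using an algorithm that links each prefix of the working string to its shortest nonempty even suffix palindrome.
The algorithm is deterministic, works over any alphabet, and tests at most $2n$ pairs of letters for equality.
\end{abstract}
\end{frontmatter}

\section{Introduction}
The inference of a graph from a walk goes back to Aslam and Rivest~\cite{AR}.
A walk on an undirected graph with labeled edges spells a string, called its \emph{output}.
Given only this string, one looks for a graph with as few vertices as possible, within a prescribed class, on which some walk spells it.
A walk on a path is \emph{end-to-end} if it leads from one endpoint to the other.

Aslam and Rivest solved the problem for paths and cycles in polynomial time (Table~\ref{tab:history}).
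They showed that the smallest path for an end-to-end walk is found by replacing substrings $x\rev{x}x$, called \emph{Z-shapes}, with $x$ for as long as possible, where $\rev{x}$ is the reversal of $x$.
Raghavan~\cite{Rag} carried out these contractions in $\Oh(n\log n)$ time, and reduced general walks on paths and cycles to the end-to-end case.
He also proved the problem NP-hard for graphs of maximum degree $k$ when $k\ge3$.
Trees were treated by Maruyama and Miyano~\cite{MM}, and Pratt-Hartmann~\cite{PH} studied a related notion of walk in which letters label the vertices.

\begin{table}[b]
\centering
\caption{Running times for inferring a smallest path or cycle}\label{tab:history}
\begin{tabular}{|l|c|c|}\hline
 & path & cycle \\ \hline
Aslam and Rivest~\cite{AR} & $\Oh(n^3)$ & $\Oh(n^5)$ \\
Raghavan~\cite{Rag} & $\Oh(n\log n)$ & $\Oh(n\log n)$ \\
Narisada et al.~\cite{NHYS}, and this paper & $\Oh(n)$ & $\Oh(n)$ \\ \hline
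\end{tabular}
\end{table}

The closest work to ours is that of Narisada, Hendrian, Yoshinaka and Shinohara~\cite{NHYS}, which contains the only earlier linear-time algorithm we know of.
It contracts each Z-shape as soon as its last letter arrives, and finds Z-shapes by adapting Manacher's palindrome algorithm~\cite{Man}.
The obstacle is that a contraction changes the radii of palindromes whose centers survive it.
Their algorithm therefore stores provisional radii, copied from mirror positions, and repairs them recursively.
The analysis has to track which values are accurate enough for which purpose and which positions have become stable, and it takes thirteen lemmas.\footnote{Counts and lemma numbers refer to the arXiv version of~\cite{NHYS}.}

This paper proves the same theorem without provisional values or recursion.
We link each position to the center of the \emph{shortest} nonempty even palindrome ending there.
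The links that start at the right end of the string form a sequence of positions, which we call the \emph{spine}.
A Z-shape appears exactly when the first two links have equal length, and contracting it just cuts the string at a position of the spine.
We record the radius at a position only when that position leaves the spine.
Such a radius stays correct until the position is deleted, and no other radius is ever needed.

Several ingredients are borrowed.
The order of contraction and the terminology for Z-shapes come from~\cite{NHYS}.
Our Lemma~\ref{lem:detect} is a variant of their Lemma~1, and our inner loop, which skips along a chain of palindromes held in a stack, is essentially their function $\mathsf{FastExtend}$.
Lemma~\ref{lem:mirror} is Manacher's reflection principle.
Following links until a match is found, and paying for this with the length of the chain, is the method of Knuth, Morris and Pratt~\cite{KMP}; the eertree~\cite{RS} applies it to \emph{longest} suffix palindromes.
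We prove every fact about palindromes that we use.

\section{Preliminaries}
We write $[i:j]$ for the set of integers $k$ with $i\le k\le j$.
A string $w$ of length $|w|$ has letters $w[1],\dots,w[|w|]$, and $w[i:j]$ stands for $w[i]\cdots w[j]$, which is empty if $j<i$.
By convention $w[0]=\texttt{\$}$, a symbol outside the alphabet.
The model of computation is the unit-cost RAM, and letters are only tested for equality.

All \emph{palindromes} in this paper have even length, that is, they have the form $x\rev{x}$.
The \emph{positions} of $w$ are the integers in $[0:|w|]$; position $c$ is thought of as the boundary just after $w[c]$.
The \emph{radius} $\rho_w(c)$ is the largest $r\le\min\{c,|w|-c\}$ such that $w[c+j]=w[c+1-j]$ for all $j\in[1:r]$.
We say that $c$ \emph{reaches} $t$ if
\[ c\le t\le c+\rho_w(c). \]
In other words, some palindrome centered at $c$, possibly the empty one, ends at $t$.
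The subscript $w$ is dropped when it is clear.

A \emph{Z-shape} is a string $x\rev{x}x$ with $x$ nonempty, and its \emph{tail} is the suffix $\rev{x}x$.
An occurrence of a Z-shape is denoted by $\pair{p,c}$, where $p<c$ are the centers of $x\rev{x}$ and $\rev{x}x$.
This occurrence ends at $2c-p$, and deleting its tail removes $w[p+1:2c-p]$.
The following facts restate the definitions.
\begin{itemize}
\item[(F1)] Whether $c$ reaches $t$ depends only on $w[1:t]$. If it does, then $c$ reaches every position in $[c:t]$.
\item[(F2)] If $c$ reaches $t<|w|$, then $2c-t\ge0$, and $c$ reaches $t+1$ if and only if $w[t+1]=w[2c-t]$.
\item[(F3)] For $p<c$, the pair $\pair{p,c}$ is a Z-shape occurrence if and only if $p$ reaches $c$ and $c$ reaches $2c-p$.
\end{itemize}

\subsection*{Smallest paths and normal forms}
To \emph{contract} an occurrence of a Z-shape is to delete its tail.
A string $u$ \emph{reduces} to $v$ if zero or more contractions turn $u$ into $v$.
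A string without Z-shapes is \emph{irreducible}.

\begin{theorem}[Aslam and Rivest~\cite{AR}]\label{thm:AR}
Every string $T$ reduces to exactly one irreducible string $\widehat T$, its \emph{Z-normal form}.
The smallest path on which an end-to-end walk has output $T$ is the path whose edge labels spell $\widehat T$.
\end{theorem}
Our task is thus to compute $\widehat T$.

\section{Z-shape reduction by links}
We read $T$ from left to right and maintain the Z-normal form $v$ of the part read so far.
When a letter $a$ arrives, any Z-shape in $va$ must be a suffix.
Deleting its tail leaves a prefix of $v$, which is irreducible.
So each letter causes at most one contraction, and the problem is to detect it.

\subsection{Detecting a Z-shape}
We begin with the reflection principle, which holds in every string.

\begin{lemma}[cf.~\cite{Man}]\label{lem:mirror}
Suppose that $d$ reaches $e>d$, and let $e'=2d-e$.
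For every $j\in[0:\rho(e)]$, the position $d$ reaches $e+j$ if and only if $j\le\rho(e')$.
\end{lemma}
\begin{proof}
We use induction on $j$.
Both conditions hold for $j=0$, and if both fail for $j-1$ then both fail for $j$.
Suppose that both hold for $j-1$.
Then
\[ w[e+j]=w[e+1-j]=w[e'+j]. \]
The first equality holds because $j\le\rho(e)$.
The second is a reflection in the palindrome $w[e'-j+2:e+j-1]$ centered at $d$, which contains the index $e+1-j$.
By (F2), $d$ reaches $e+j$ if and only if $w[e+j]=w[e'+1-j]$, while $j\le\rho(e')$ if and only if $w[e'+j]=w[e'+1-j]$.
These two conditions coincide.
\qed\end{proof}

\begin{defn}
The \emph{link} $\pi_w(t)$ of a position $t$ is the largest $c<t$ that reaches $t$.
If there is no such $c$, then $\pi_w(t)=\bot$.
\end{defn}
By (F1), $\pi_w(t)$ depends only on $w[1:t]$.

\begin{lemma}\label{lem:detect}
Let $w=va$, where $v$ is irreducible and $a$ is a letter, and let $m=|w|$.
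A pair of positions $\pair{p,c}$ is a Z-shape occurrence in $w$ if and only if $\pi(m)=c$, $\pi(c)=p$ and $2c-p=m$.
\end{lemma}
\begin{proof}
The ``if'' part is (F3).
Conversely, let $\pair{p,c}$ be an occurrence.
No Z-shape ends before $m$, so $2c-p=m$.
Thus $p$ reaches $c$ and $c$ reaches $m$, and it remains to exclude larger links.

If some $q$ with $p<q<c$ reached $c$, then $\pair{q,c}$ would be an occurrence ending at $2c-q<m$.
Hence $\pi(c)=p$.

Suppose that some $e$ with $c<e<m$ reaches $m$, and let $q=2c-e$, so that $p<q<c$.
Lemma~\ref{lem:mirror} with $d=c$ and $j=m-e$ gives $\rho(q)\ge m-e=q-p$.
As $p$ reaches $q$, the pair $\pair{p,q}$ is an occurrence ending at $2q-p<m$, which is impossible.
Hence $\pi(m)=c$.
\qed\end{proof}

\subsection{The spine}
\begin{defn}
The \emph{spine} $S(w)$ is the set of positions $|w|,\ \pi(|w|),\ \pi(\pi(|w|)),\dots$, listed until $\bot$ is met.
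\end{defn}

\begin{example}\label{ex:spine}
The irreducible string $v=\mathtt{xbaabccbaab}$ has the following radii and links, so $S(v)=\{11,9,6\}$.
\[
\begin{array}{c|cccccccccccc}
t & 0&1&2&3&4&5&6&7&8&9&10&11\\ \hline
v[t] & \texttt{\$}&\mathtt{x}&\mathtt{b}&\mathtt{a}&\mathtt{a}&\mathtt{b}&\mathtt{c}&\mathtt{c}&\mathtt{b}&\mathtt{a}&\mathtt{a}&\mathtt{b}\\
\rho(t) & 0&0&0&2&0&0&5&0&0&2&0&0\\
\pi(t) & \bot&\bot&\bot&\bot&3&3&\bot&6&6&6&9&9
\end{array}
\]
\end{example}

Part (a) of the next lemma will show that radii off the spine never need an update.
Part (b) will show that we can do without the radii on the spine.

\begin{lemma}\label{lem:spine}
Let $s\in S(w)$.
\begin{itemize}
\item[(a)] A position $c<s$ outside $S(w)$ does not reach $s$. Consequently, $c$ has the same radius in all strings that begin with $w[1:s]$.
\item[(b)] If $w$ is irreducible and $s$ reaches $e>s$, then $2s-e\notin S(w)$.
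\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $t\le s$ be the smallest element of $S(w)$ greater than $c$.
If $c$ reached $s$, it would reach $t$, so $c\le\pi(t)<t$.
Since $\pi(t)\in S(w)$, the choice of $t$ would force $c=\pi(t)\in S(w)$, a contradiction.
The second claim follows by (F1).

(b) Suppose that $2s-e\in S(w)$.
Then $s$ has a next smaller element $p=\pi(s)$ in the spine, and $p\ge 2s-e$.
Now $p$ reaches $s$, and $s$ reaches $2s-p$ because $s<2s-p\le e$.
By (F3), $w$ contains a Z-shape, a contradiction.
\qed\end{proof}

\subsection{The algorithm}
\begin{algorithm2e}[t]
\caption{Computing the Z-normal form}\label{alg:main}
\SetKwFor{Fn}{Function}{}{}
\Fn{$\Reduce(T)$}{
  $w[0]:=\texttt{\$}$, \ $m:=0$, \ $\Link[0]:=\bot$\;
  \ForEach{letter $a$ of $T$, from left to right}{
    $m:=m+1$, \ $w[m]:=a$\;
    $c:=\FindLink()$, \ $\Link[m]:=c$\;
    \lIf{$c\ne\bot$ and $\Link[c]=2c-m$\label{l:cut}}{$m:=2c-m$}
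  }
  \Return $w[1:m]$\;
}
\Fn{$\FindLink()$}{
  $d:=m-1$, \ $Q:=$ an empty stack\;
  \While{$d\ne\bot$}{
    \lWhile{$Q$ is nonempty and $\Rad[2d-\Top]\ge\Rad[\Top]$\label{l:pop}}{pop $Q$}
    \lIf{$Q$ is nonempty\label{l:short}}{$\Rad[d]:=\Top-d+\Rad[2d-\Top]$}
    \lElseIf{$w[m]\ne w[2d-m+1]$\label{l:letter}}{$\Rad[d]:=m-1-d$}
    \lElse{\Return $d$}
    push $d$ onto $Q$, \ $d:=\Link[d]$\label{l:push}\;
  }
  \Return $\bot$\;
}
\end{algorithm2e}

Algorithm~\ref{alg:main} keeps a working string $w$ of length $m$ and two arrays $\Link$ and $\Rad$, all of them global.
One \emph{round} handles one input letter.
It appends the letter, computes the link of the new last position, and applies the test of Lemma~\ref{lem:detect}.
A contraction merely decreases $m$.

The function $\FindLink$ tries the positions $d$ of the old spine from right to left until one reaches $m$.
A position that fails has its radius recorded and is pushed on Line~\ref{l:push}; we then call it \emph{rejected} in this round.
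The palindromes centered at the positions in $Q$ cover the letters between $d$ and $m-1$.
So $d$ can be tested by comparing their radii with those of their mirror images, and at most one pair of letters has to be inspected.

\begin{example}
Let us append $\mathtt{x}$ to the string $v$ of Example~\ref{ex:spine}, so that $m=12$.
Position $11$ is rejected with radius $0$.
For $d=9$ we pop $11$, since $\Rad[7]\ge\Rad[11]$, and then reject $9$ with radius $2$, since $w[12]\ne w[7]$.
For $d=6$ we pop $9$, since $\Rad[3]\ge\Rad[9]$.
As $w[12]=w[1]$, the new link is $6$ and the new spine is $\{12,6\}$.

If we append $\mathtt{c}$ to $v$ instead, the search stops at $d=9$.
Then $\Link[9]=6=2\cdot9-12$ reveals the Z-shape $\mathtt{abccbaabc}$, and $w$ becomes $\mathtt{xbaabc}$.
\end{example}

\subsection{Correctness and running time}
\begin{defn}
The arrays \emph{fit} a string $u$ if $\Link[t]=\pi_u(t)$ for every position $t$ of $u$, and $\Rad[c]=\rho_u(c)$ for every position $c$ of $u$ outside $S(u)$.
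\end{defn}

\begin{lemma}[$\FindLink$]\label{lem:find}
Suppose that $\FindLink$ is called with $w=va$, where $a$ is a letter, $v$ is irreducible, and the arrays fit $v$.
Then it returns $\pi_w(m)$, and once this value is stored in $\Link[m]$, the arrays fit $w$.
Moreover, $S(w)$ arises from $S(v)$ by removing the rejected positions and adding $m$.
\end{lemma}
\begin{proof}
Radii and reaching refer to $w$ unless stated otherwise.
By Lemma~\ref{lem:spine}(a) for $v$ and $s=m-1$,
\begin{equation}\label{eq:off}
\text{every $c\in[0:m-1]\setminus S(v)$ has $\Rad[c]=\rho(c)$ and does not reach $m$.}
\end{equation}
The variable $d$ runs through $S(v)$ in decreasing order and only $\Rad[d]$ is written, so \eqref{eq:off} holds throughout the call.
We show that the following two assertions hold whenever the condition on Line~\ref{l:pop} is evaluated.
\begin{itemize}
\item[(i)] Every rejected position $e$ has $\Rad[e]=\rho(e)$ and does not reach $m$.
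\item[(ii)] If $Q$ contains $e_1,\dots,e_k$ from top to bottom, then each term of the sequence $d,e_1,\dots,e_k,m-1$ reaches the next one.
\end{itemize}
They hold at the start, when nothing is rejected and $d=m-1$.

Suppose first that $Q$ is nonempty.
Let $e=e_1>d$ and $e'=2d-e$.
By (ii) and (F1), $d$ reaches $e$ already in $v$, so $e'\notin S(v)$ by Lemma~\ref{lem:spine}(b).
Hence $\Rad[e']=\rho(e')$ by \eqref{eq:off}, and $\Rad[e]=\rho(e)$ by (i).
There are two cases, both settled by Lemma~\ref{lem:mirror}.
\begin{itemize}
\item If $\rho(e')\ge\rho(e)$, then $d$ reaches $e+\rho(e)$, and hence the term that follows $e$ in the sequence.
So popping $e$ preserves (ii).
\item If $\rho(e')<\rho(e)$, then $d$ reaches $e+\rho(e')$ but not $e+\rho(e')+1$, which is at most $e+\rho(e)\le m$.
So $d$ does not reach $m$, and Line~\ref{l:short} stores $\rho(d)$.
\end{itemize}
Suppose next that $Q$ is empty.
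Then $d$ reaches $m-1$ by (ii).
By (F2), either $w[m]=w[2d-m+1]$, in which case $d$ reaches $m$ and is returned, or $d$ does not reach $m$ and Line~\ref{l:letter} stores $\rho(d)=m-1-d$.

Thus (i) is preserved whenever $d$ is rejected.
So is (ii), because the next candidate $\pi(d)$, if there is one, reaches $d$.

It follows that the function returns the largest element of $S(v)$ that reaches $m$, or $\bot$ if none does.
By \eqref{eq:off}, this is $\pi_w(m)$.
All other links are the same in $w$ as in $v$, so $S(w)$ is as claimed.
Finally, a position of $w$ outside $S(w)$ is either outside $S(v)$ or rejected, and its entry in $\Rad$ is correct by \eqref{eq:off} or (i).
\qed\end{proof}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:main} computes the Z-normal form of a string $T$ of length $n$ in $\Oh(n)$ time, with at most $2n$ comparisons of letters.
It is online: at the end of round $i$, the working string is the Z-normal form of $T[1:i]$.
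\end{theorem}
\begin{proof}
We show by induction that after $i$ rounds the working string is irreducible, $T[1:i]$ reduces to it, and the arrays fit it.
By Theorem~\ref{thm:AR}, it is then the Z-normal form of $T[1:i]$.
The claim is clear for $i=0$, when the spine is $\{0\}$.

Let round $i$ start with $v$ and append $a$.
Then $T[1:i]$ reduces to $w=va$, and by Lemma~\ref{lem:find} the arrays fit $w$ when Line~\ref{l:cut} is reached.
By Lemma~\ref{lem:detect}, the test on that line succeeds exactly when $w$ contains a Z-shape.
If it fails, we are done.
If it succeeds, the algorithm contracts the occurrence $\pair{p,c}$ with $p=2c-m$ and obtains $u=w[1:p]$, which is irreducible as a prefix of $v$.
The links of the remaining positions do not change.
Since $p=\pi(\pi(m))$ belongs to $S(w)$, we have $S(u)=S(w)\cap[0:p]$.
By Lemma~\ref{lem:spine}(a) with $s=p$, the positions of $u$ outside $S(u)$ keep their radii.
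So the arrays fit $u$, which completes the induction.

For the running time, consider the size of the spine.
It is $1$ at the start and positive at the end.
Each round adds one position, each rejection removes one, and a contraction only removes positions.
Hence there are at most $n$ rejections in total.
Every iteration of the outer loop of $\FindLink$ either rejects a position or ends the call.
So there are at most $2n$ such iterations, each comparing at most one pair of letters.
Every iteration of the inner loop pops an entry that was pushed at a rejection, so there are at most $n$ of these.
The remaining work takes constant time per round.
\qed\end{proof}

Theorems~\ref{thm:AR} and~\ref{thm:main} give the smallest path for an end-to-end walk.
Raghavan~\cite{Rag} proved that inferring the smallest path, or the smallest cycle, from an arbitrary walk of length $n$ reduces to this case in $\Oh(n)$ time.
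As in~\cite{NHYS}, we obtain the following consequence.

\begin{corollary}
A smallest path and a smallest cycle admitting a walk with a given output of length $n$ can be computed in $\Oh(n)$ time.
\end{corollary}

\end{document}
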